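\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks, linkcolor=red, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition} \newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark} \newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\smallsetminus}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\title{Simplex Counting in Hypergraph Streams by Telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We revisit the problem of estimating the number of \emph{simplices} in a
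$k$-uniform hypergraph whose $m$ hyperedges arrive as a stream, given that this
number is at least $T$. Chakrabarti and Haris proved that $\tO(m^{1+1/k}/T)$
space suffices with four passes, $\tO(m/T^{2/(k+1)})$ with two passes (for
$k \ge 3$), and $\tO(m(\Delta_E+\Delta_V^{1-1/k})/T)$ with one pass. Here
$\Delta_E$ and $\Delta_V$ bound the number of simplices on a hyperedge and on a
vertex.

We give a short, self-contained proof of their theorem. The first bound comes
from one application of the AM--GM inequality to a telescoping product. The
second comes from an alternating sum that makes the contributions of different
simplices uncorrelated. For the third we keep their estimator and condense its
analysis. The two new algorithms also give more: the first takes three passes,
and the second uses $\tO(m/\sqrt{T})$ space for every $k \ge 2$. A short
reduction shows that the exponent $1/2$ is optimal, which answers their main
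open question.
\end{abstract}

\section{Introduction} \label{sec:intro}

Triangle counting is one of the central problems on graph streams, and many
sampling techniques were first developed for
it~\cite{MVV16,BC17,CJ17,JK21}. Its counterpart in a $k$-uniform hypergraph $H$
is to estimate $T_k(H)$, the number of \emph{simplices}: sets of $k+1$ vertices
all of whose $k$-subsets are hyperedges.

Chakrabarti and Haris~\cite{CH22} began the systematic study of this problem.
Suppose that $H$ has $n$ vertices, $m$ hyperedges and at least $T$ simplices, of
which at most $\Delta_E$ share a hyperedge and at most $\Delta_V$ share a vertex.
Their main result~\cite[Theorem~1]{CH22} says that $T_k(H)$ can be estimated to
within a factor $1\pm\eps$, with failure probability $\delta$, in four passes and
$\tO(m^{1+1/k}/T)$ space; in two passes and $\tO(m/T^{2/(k+1)})$ space, if
$k \ge 3$; and in one pass and $\tO(m(\Delta_E+\Delta_V^{1-1/k})/T)$ space.%
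\footnote{As in~\cite{CH22}, $k$ is a constant and $\tO(\cdot)$ suppresses a
factor of $\eps^{-2}\log\delta^{-1}\polylog n$.}
Most of their proof is devoted to the two multi-pass bounds, and specifically to
the parts of $H$ where many simplices overlap. In this work, we choose estimators
for which those parts need no special treatment.

\subsection{Our Results} \label{sec:results}

We prove the theorem of Chakrabarti and Haris in the following form.

\begin{theorem}[Upper bounds] \label{thm:ubs}
  Fix $k \ge 2$ and let $H$ be as above. Then $T_k(H)$ can be estimated to within
  a factor $1\pm\eps$, with probability at least $1-\delta$, by
  \begin{enumerate}[label=\textup{(\thetheorem.\arabic*)}, itemsep=2pt, leftmargin=4em]
    \item \label{part:abundant} a $3$-pass algorithm using
      $O\big(\eps^{-2}\log\delta^{-1}\log n \cdot m^{1+1/k}/T\big)$ bits;
    \item \label{part:meager} a $2$-pass algorithm using
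      $O\big(\eps^{-1}\log\delta^{-1}\log n \cdot m/\sqrt{T}\big)$ bits; and
    \item \label{part:onepass} a $1$-pass algorithm using
      $O\big(\eps^{-2}\log\delta^{-1}\log n \cdot m(\Delta_E+\Delta_V^{1-1/k})/T\big)$ bits.
  \end{enumerate}
\end{theorem}

Since $1/2 \ge 2/(k+1)$ for $k \ge 3$, this contains their theorem in full. It
saves a pass in~\ref{part:abundant}. In~\ref{part:meager} it improves the
dependence on $\eps$ for all $k$, and the exponent of $T$ for $k \ge 4$. The three
parts are proved as Theorems~\ref{thm:abundant}, \ref{thm:meager}
and~\ref{thm:onepass}. The only outside tools are reservoir sampling, hashing with
limited independence, and textbook inequalities.

Chakrabarti and Haris asked for the best $\lambda$ in a space bound of the form
$m/T^\lambda$, having placed it between $2/(k+1)$ and $1-1/k$. The next result,
which is not needed for Theorem~\ref{thm:ubs}, shows that the answer is $1/2$.

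\begin{theorem}[Lower bound; informal] \label{thm:lb-informal}
  For every $k \ge 2$, telling $T_k(H) = 0$ from $T_k(H) \ge T$ in $O(1)$ passes
  requires $\Omega\big(\min\{m/\sqrt{T},\, m^{1+1/k}/T\}\big)$ bits.
\end{theorem}

\subsection{Closely Related Previous Work} \label{sec:closely-related}

The proof in~\cite{CH22} is the only earlier proof of their theorem that we know
of. Its $4$-pass algorithm extends one for graphs by Bera and
Chakrabarti~\cite{BC17}. It orders the vertices of each simplex by iterated
relative degrees. It then needs two extremal lemmas, one for the variance and one
for the space. Both are proved by induction on $k$, the second starting from an
inequality of Chiba and Nishizeki~\cite{CN85}. The $2$-pass algorithm builds a
randomized oracle that labels hyperedges as heavy or light, and runs a different
estimator on each kind. The one for light hyperedges colors vertex subsets of an
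auxiliary shadow hypergraph. Our proof uses none of these ingredients.

Heavy/light partitioning also underlies the $2$-pass, $m/\sqrt{T}$-space triangle
counting algorithms of Cormode and Jowhari~\cite{CJ17} and of McGregor,
Vorotnikova and Vu~\cite{MVV16}, whose dependence on $\eps$ is $\eps^{-2.5}$ and
$\eps^{-2}$ respectively. For $k=2$ we store much the same sample as~\cite{MVV16},
namely random edges together with edges at random vertices, but we weight it
differently.

Fichtenberger and Peng~\cite{FP22} count triangles, and other subgraphs of a
graph, in three passes. They use a sampler of Fichtenberger, Gao and
Peng~\cite{FGP20}, which extends a random edge by either a random neighbor or an
endpoint of a fresh random edge, according to a degree threshold. For $k=2$, our
sampler tosses a coin between essentially the same two moves.

The $1$-pass estimator is not ours. It is the generalization in~\cite{CH22} of the
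algorithm of Jayaram and Kallaugher~\cite{JK21}, and was already simple. We give a
compact version of its analysis, with parameters that remain valid when
$\Delta_V$ is large.

\subsection{Other Related Work} \label{sec:other-related}

The use of negative weights to cancel covariances appears in the work of Klusowski
and Wu~\cite{KW18} on neighborhood sampling in statistics. In the notation of
Section~\ref{sec:prelim}, one of their estimators for the number of edges of a
graph gives the edge $uv$ the weight $\xi(u)+\xi(v)-\xi(u)\xi(v)$. Our
weight~\eqref{eq:weight} can be viewed as a higher-dimensional analog. We analyze
it by the standard orthogonal decomposition of Hoeffding~\cite{Hoe48}.

Mixing several samplers and dividing by the overall probability of the outcome is
the balance heuristic of Veach and Guibas~\cite{VG95}. Kim, Ha, Fletcher and
Han~\cite{KHFH23} and Deng, Lu and Tao~\cite{DLT23} estimate the size of an
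arbitrary database join from a prebuilt index. For simplices their running time is
$\tO(m^{1+1/k}/T)$. Their samplers take a sequence of dependent steps, so a direct
streaming simulation would need more passes as $k$ grows.

\section{Our Algorithmic Techniques} \label{sec:techniques}

Borrowing the terms of~\cite{CH22}, we call simplices ``abundant'' when
\ref{part:abundant} is the better multi-pass bound and ``meager'' when
\ref{part:meager} is. The crossover is at $T = m^{2/k}$.

\subsection{The ``Abundant'' Case: A Telescoping Product}

It suffices to sample each simplex with a probability that is at least
$m^{-1-1/k}$ and that we can compute afterwards. A random hyperedge supplies $k$
vertices at a cost of $1/m$, so the last vertex may cost $m^{-1/k}$.

Imagine revealing one hyperedge of the simplex a vertex at a time. In $k$ steps,
the number of hyperedges consistent with what we have seen drops from $m$ to $1$.
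Some step therefore retains at least an $m^{-1/k}$ fraction of them. The vertex
revealed at that step is cheap to guess from its predecessors. We do not know
which step it is, so we pick one at random.

\subsection{The ``Meager'' Case: A Telescoping Sum}

We mark small vertex sets with probability $p$ and store every hyperedge that
begins or ends with a marked set. The difficulty is that one mark may reveal a
great many simplices, which inflates the variance. We therefore give each simplex
a signed weight on which no single shared mark has any effect on average. For a
triangle $a<b<c$, the weight is
\[
  \xi(a)\eta(abc) - \xi(a)\eta(bc) + \xi(ab)\eta(bc) - \xi(ab)\eta(c) + \xi(abc)\eta(c) \,,
\]
where $\xi$ and $\eta$ indicate two independent kinds of marks, scaled to have
mean~$1$. Each variable that another triangle might share occurs once with each
sign, so its first-order effect cancels. The second-order terms involve two sets
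that together cover the triangle, so they belong to no other triangle. The
variance is then $O(p^{-2})$ per simplex, and $p \approx 1/\sqrt{T}$ is enough.

\section{Preliminaries} \label{sec:prelim}

The input is a $k$-uniform hypergraph $H=(V,E)$ with $V = [n] := \{1,\ldots,n\}$.
Each pass lists each of its $m$ hyperedges (``edges,'' from now on) once, in
arbitrary order. An algorithm is given $n$, $m$, $T \ge 1$, $\eps \in (0,1]$ and
$\delta \in (0,1/3]$. The $1$-pass algorithm is also given the bounds $\Delta_E$
and $\Delta_V$. An \emph{$(\eps,\delta)$-estimate} of $\mu$ is a random value that
lies in $(1\pm\eps)\mu$ with probability at least $1-\delta$.

Sums over $X$ range over the simplices of $H$. A simplex is the union of any two
of its edges. Hence distinct simplices share at most one edge, and
$T_k(H) \le m^2$.

\begin{definition}[Prefixes and suffixes]
  We list the elements of a vertex set in increasing order. For
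  $X = \{x_1 < \cdots < x_r\}$, the sets $X_{\le i} := \{x_1,\ldots,x_i\}$ are its
  \emph{prefixes} and the sets $X_{\ge i} := \{x_i,\ldots,x_r\}$ are its
  \emph{suffixes}. We write $d(P)$ for the number of edges having $P$ as a prefix.
  Thus $d(\varnothing) = m$, and $d(e) = 1$ for each $e \in E$.
\end{definition}

\begin{definition}[Markings]
  A \emph{marking of rate $p$} is a random function $\xi$ on the nonempty sets of
  at most $k+1$ vertices, each value of which is $1/p$ with probability $p$ and
  $0$ otherwise. Thus $\EE[\xi(S)] = 1$.
\end{definition}

Our rates will be at least $n^{-O(1)}$, and we \emph{round them up} to the nearest
of $1, \frac12, \frac14, \ldots$\,. For constant $\ell$, a marking with $\ell$-wise
independent values can then be stored in $O(\log n)$ bits. To do so, evaluate a
random polynomial of degree less than $\ell$ over a field of size $2^{O(\log n)}$
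and test whether the first $\log_2(1/p)$ bits of the result are zero.

\begin{lemma}[Median of means] \label{lem:mom}
  Suppose that a streaming algorithm has expected peak space at most $s$ and
  outputs $Y$ with $\EE[Y] = \mu > 0$ and $\Var[Y] \le R\mu^2$, where $s$ and $R$
  are known. Then an $(\eps,\delta)$-estimate of $\mu$ can be computed in the same
  number of passes and $O(s \lceil R/\eps^2 \rceil \log\delta^{-1})$ space in the
  worst case.
\end{lemma}
\begin{proof}
  Run $K = \lceil 8R/\eps^2 \rceil$ independent copies in parallel and average
  them, giving up if their total space exceeds $8Ks$. By the inequalities of
  Chebyshev and Markov, this yields a value in $(1\pm\eps)\mu$ with probability at
  least $3/4$. Take the median of $O(\log\delta^{-1})$ parallel repetitions.
\end{proof}

\begin{remark}
  If $m$ is not given, the $3$-pass algorithm can spend a fourth pass counting the
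  edges first. The other two algorithms use $m$ only to decide when to give up.
  Without that rule, their space bounds hold in expectation, as in the analysis
  of~\cite{CH22}.
\end{remark}

\section{An Optimal Algorithm Based on Prefix Sampling} \label{sec:abundant}

\subsection{The Algorithm}

For a simplex $X = \{x_1 < \cdots < x_{k+1}\}$, define
\begin{equation} \label{eq:pi}
  \pi(X) := \frac1m \cdot \frac1k \sum_{i=1}^{k} \frac{d(X_{\le i})}{d(X_{\le i-1})} \,.
\end{equation}
All the counts here are positive, because $X_{\le k}$ is an edge.
Algorithm~\ref{alg:abundant} proposes a set $X$ and, if it is a simplex, returns
$1/\pi(X)$. With reservoir sampling, it needs $O(\log n)$ bits.

\begin{algorithm}[!ht]
\begin{algorithmic}[1]
  \State pick $i \in [k]$ uniformly at random
  \State \textbf{pass 1:} pick a uniformly random edge $e = \{e_1 < \cdots < e_k\}$
  \State \textbf{pass 2:} pick a uniformly random edge $f = \{f_1 < \cdots < f_k\}$
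    among those with $f_{\le i-1} = e_{\le i-1}$
  \State \textbf{if} $f_i < e_i$ \textbf{then} propose $X \gets e \cup \{f_i\}$
    \textbf{else return} $0$
  \State \textbf{pass 3:} test whether $X$ is a simplex, and count
    $d(X_{\le 0}), \ldots, d(X_{\le k})$
  \State \Return $1/\pi(X)$ if $X$ is a simplex, and $0$ otherwise
\end{algorithmic}
\caption{A basic estimator for the ``abundant'' case}
\label{alg:abundant}
\end{algorithm}

\subsection{Analysis of the Algorithm}

Whenever a set is proposed, $f_i$ is its $i$th smallest vertex. So, given $i$, a
fixed simplex $X$ is proposed exactly when $e = X \setm \{x_i\}$ and
$f_{\le i} = X_{\le i}$. The first event has probability $1/m$. Conditioned on it,
$f$ is uniform among the edges with prefix $X_{\le i-1}$, so the second has
probability $d(X_{\le i})/d(X_{\le i-1})$. Averaging over $i$, we see that $X$ is
proposed with probability $\pi(X)$. The output $Y$ therefore satisfies
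$\EE[Y] = T_k(H)$.

By the AM--GM inequality,
\begin{equation} \label{eq:amgm}
  \pi(X)
  \ge \frac1m \left( \prod_{i=1}^{k} \frac{d(X_{\le i})}{d(X_{\le i-1})} \right)^{1/k}
  = \frac1m \left( \frac{d(X_{\le k})}{d(\varnothing)} \right)^{1/k}
  = m^{-1-1/k} \,.
\end{equation}
Hence $0 \le Y \le m^{1+1/k}$. This gives both $T_k(H) \le m^{1+1/k}$ and
$\Var[Y] \le \EE[Y^2] \le m^{1+1/k}\, T_k(H)$. Applying Lemma~\ref{lem:mom} with
$R = m^{1+1/k}/T \ge 1$ proves the following.

\begin{theorem} \label{thm:abundant}
  If $T_k(H) \ge T$, then an $(\eps,\delta)$-estimate of $T_k(H)$ can be computed
  in three passes with $O(\eps^{-2}\log\delta^{-1}\log n \cdot m^{1+1/k}/T)$ bits.
  \qed
\end{theorem}

\section{Algorithms Based on Oblivious Sampling} \label{sec:meager}

Each algorithm in this section gives every simplex a random weight of mean $1$ and
outputs the sum of the weights. It can compute this sum because the simplices it
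fails to see have weight $0$.

\subsection{A Two-Pass Algorithm Using Signed Weights}

Let $p$ be $\min\{1, 1/(\eps\sqrt{T})\}$, rounded up. Choose two markings $\xi$ and
$\eta$ of rate $p$, independently of each other, each with pairwise independent
values. For a simplex $X = \{x_1 < \cdots < x_{k+1}\}$, define
\begin{equation} \label{eq:weight}
  w(X) := \sum_{i=1}^{k+1} \xi(X_{\le i})\, \eta(X_{\ge i})
        - \sum_{i=1}^{k} \xi(X_{\le i})\, \eta(X_{\ge i+1}) \,.
\end{equation}

\begin{algorithm}[!ht]
\begin{algorithmic}[1]
  \State choose $\xi$ and $\eta$;~ $Y \gets 0$
  \State \textbf{pass 1:} store in $Q$ each edge having a nonempty prefix with
    $\xi \ne 0$ or a nonempty suffix with $\eta \ne 0$
  \State \textbf{pass 2:}
  \For{each arriving edge $e$ and each $z \in V \setm e$}
    \If{all $k$-subsets of $X = e \cup \{z\}$ other than $e$ are in $Q$}
      \State \textbf{if} $e \in Q$ \textbf{then} $Y \gets Y + w(X)/(k+1)$
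        \textbf{else} $Y \gets Y + w(X)$
    \EndIf
  \EndFor
  \State \Return $Y$
\end{algorithmic}
\caption{A basic estimator for the ``meager'' case}
\label{alg:meager}
\end{algorithm}

\paragraph{Analysis.}
We first identify the output and then compute its mean and variance.

\begin{lemma} \label{lem:output}
  Algorithm~\ref{alg:meager} returns $Y = \sum_X w(X)$.
\end{lemma}
\begin{proof}
  A simplex with all its edges in $Q$ is found $k+1$ times. A simplex with exactly
  one edge outside $Q$ is found once, when that edge arrives. In both cases it
  contributes $w(X)$ in total.

  Any other simplex $X$ contributes nothing, and has two edges $X \setm \{x_a\}$
  and $X \setm \{x_b\}$ outside $Q$, with $a < b$. Every term
  of~\eqref{eq:weight} has the form $\xi(X_{\le i})\,\eta(X_{\ge j})$ with
  $j \ge i$. If $i < b$, then $X_{\le i}$ is a prefix of $X \setm \{x_b\}$, so the
  first factor is $0$. Otherwise $j \ge b > a$, so $X_{\ge j}$ is a suffix of
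  $X \setm \{x_a\}$ and the second factor is $0$. Thus $w(X) = 0$.
\end{proof}

\begin{lemma} \label{lem:variance}
  Let $v = 1/p - 1$. Then $\EE[Y] = T_k(H)$ and $\Var[Y] \le (2k+3)\, v^2\, T_k(H)$.
\end{lemma}
\begin{proof}
  Write $\xi = 1 + \alpha$ and $\eta = 1 + \beta$, so that each value of $\alpha$
  or $\beta$ has mean $0$ and variance $v$. Extend both functions by setting
  $\alpha(\varnothing) = \beta(\varnothing) = 1$. By our independence assumptions,
  the products $\alpha(P)\beta(S)$ are pairwise orthogonal:
  \[
    \EE[\alpha(P)\beta(S) \cdot \alpha(P')\beta(S')]
    = \EE[\alpha(P)\alpha(P')] \cdot \EE[\beta(S)\beta(S')] = 0
    \qquad \text{if } (P,S) \ne (P',S') \,.
  \]
  When we expand~\eqref{eq:weight}, the constant and linear terms telescope,
  leaving
  \[
    w(X) - 1 = \alpha(X) + \beta(X)
      + \sum_{i=1}^{k+1} \alpha(X_{\le i})\, \beta(X_{\ge i})
      - \sum_{i=1}^{k} \alpha(X_{\le i})\, \beta(X_{\ge i+1}) \,.
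  \]
  The right side is a signed sum of $2k+3$ distinct products $\alpha(P)\beta(S)$,
  and each of them has $P \cup S = X$. No product can therefore occur for two
  different simplices. It follows that $Y - T_k(H)$ is a sum of $(2k+3)\,T_k(H)$
  pairwise orthogonal terms. Each has mean $0$ and variance $v$ or $v^2$, and
  $v \le v^2$ because $v$ is an integer.
\end{proof}

Our choice of $p$ gives $v \le \eps\sqrt{T}$, so
$\Var[Y] \le (2k+3)\,\eps^2\, T_k(H)^2$. A union bound gives
$\EE[|Q|] \le 2kpm$, and $pm \ge 1$ because $T \le m^2$. The two markings and the
integer $(k+1)Y$ take $O(\log n)$ bits. We apply Lemma~\ref{lem:mom} with
$s = O(pm\log n)$ and $R = (2k+3)\eps^2$ to obtain our second result.

\begin{theorem} \label{thm:meager}
  If $T_k(H) \ge T$, then an $(\eps,\delta)$-estimate of $T_k(H)$ can be computed
  in two passes with $O(\eps^{-1}\log\delta^{-1}\log n \cdot m/\sqrt{T})$ bits.
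  \qed
\end{theorem}

\begin{remark}
  There is no conflict with the $\Omega(\eps^{-2})$ lower bound of~\cite{CH22}. Its
  hard instances have $m = \Theta(\eps^{-2k})$ and $T = \Theta(\eps^{-2k-2})$, for
  which $\eps^{-1} m/\sqrt{T} = \Theta(\eps^{-k})$.
\end{remark}

\subsection{A One-Pass Algorithm} \label{sec:onepass}

Here we use the estimator of~\cite{JK21,CH22}. We may assume that
$\Delta_E \le \Delta_V$, since an edge lies in no more simplices than any of its
vertices. We may also assume that $\Delta_E \le T$, since otherwise we can afford
to store $H$. Set
\[
  D = \min\{\Delta_V, T\} \,, \qquad p = D/T \,, \qquad
  q = \max\{\Delta_E/D,\, D^{-1/k}\} \,,
\]
and round up $p$ and $q$, both of which lie in $[1/T, 1]$. Independently choose
markings $\zeta$ of rate $p$ and $\gamma$ of rate $q$, each with $2k$-wise
independent values.

For a simplex $X$, let $z_X$ be the vertex missing from its last edge in the
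stream, and let $W_X$ be the set of its other $k$ edges. All of these contain
$z_X$. Give $X$ the weight
\[
  u(X) := \zeta(\{z_X\}) \prod_{e \in W_X} \gamma(e) \,.
\]
The algorithm stores an edge $e$ if $\gamma(e) \ne 0$ and $\zeta(\{z\}) \ne 0$ for
some $z \in e$. Whenever an arriving edge forms a simplex $X$ with $k$ previously
stored edges, it adds $u(X)$ to a counter $Y$. If $u(X) \ne 0$, then all of $W_X$
is stored, so the final value is $Y = \sum_X u(X)$.

\paragraph{Analysis.}
Each weight has mean $1$, so $\EE[Y] = T_k(H)$. Moreover,
\[
  \Cov[u(X), u(X')] = p^{-|\{z_X\} \cap \{z_{X'}\}|}\, q^{-|W_X \cap W_{X'}|} - 1 \,.
\]
Fix $X$. At most $k\Delta_E$ other simplices $X'$ have
$W_X \cap W_{X'} \ne \varnothing$, and for these the intersection is a single edge.
Of the rest, at most $\Delta_V$ have $z_{X'} = z_X$. Hence
\[
  \sum_{X'} \Cov[u(X), u(X')]
  \le \frac{1}{pq^k} + \frac{k\Delta_E}{pq} + \Delta_V \left( \frac1p - 1 \right)
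  \le T + kT + T \,,
\]
where the bound on the third term holds because either $p = 1$ or
$p \ge \Delta_V/T$. Summing over $X$ gives $\Var[Y] \le (k+2)\, T_k(H)^2$.

The expected number of stored edges is at most
$kpqm = O(m(\Delta_E + \Delta_V^{1-1/k})/T)$. The markings and the counter add
$O(\log n)$ bits, which this bound absorbs because $T \le m\Delta_E$.
Lemma~\ref{lem:mom} with $R = k+2$ now completes the proof of
Theorem~\ref{thm:ubs}.

\begin{theorem} \label{thm:onepass}
  If $T_k(H) \ge T$, then an $(\eps,\delta)$-estimate of $T_k(H)$ can be computed
  in one pass with
  $O(\eps^{-2}\log\delta^{-1}\log n \cdot m(\Delta_E + \Delta_V^{1-1/k})/T)$ bits.
  \qed
\end{theorem}

\section{A Matching Lower Bound} \label{sec:lb}

In the set disjointness problem, Alice holds $I \subseteq [L]$, Bob holds
$J \subseteq [L]$, and they must decide whether $I \cap J = \varnothing$. Every
randomized protocol with error at most $1/3$ communicates $\Omega(L)$
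bits~\cite{KS92,Raz92}. Our reduction follows the pattern
of~\cite{CJ17,BC17,CH22}, but encodes the input on $(k-1)$-sets of vertices rather
than on single vertices.

\begin{theorem} \label{thm:lb}
  For each $k \ge 2$ there is a constant $c > 0$ such that the following holds
  whenever $1 \le T \le c\, m^{1+1/k}$. Any $O(1)$-pass algorithm that tells
  $T_k(H) = 0$ from $T_k(H) \ge T$ with probability at least $2/3$, on inputs with
  $m$ edges and $O(m)$ vertices, uses
  $\Omega(\min\{m/\sqrt{T},\, m^{1+1/k}/T\})$ bits.
\end{theorem}
\begin{proof}
  Let $M = m/(k+1)$ and
  \[
    s = \big\lfloor \min\{\sqrt{T}, M^{1/k}\} \big\rfloor \,, \quad
    r = \big\lfloor (M/s)^{1/(k-1)} \big\rfloor \,, \quad
    t = \lceil T/s^2 \rceil \,, \quad
    L = \lfloor r^{k-1}/t \rfloor \,.
  \]
  For small enough $c$, we have $1 \le s \le r$ and
  $L = \Theta(ms/T) = \Theta(\min\{m/\sqrt{T},\, m^{1+1/k}/T\})$.

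  Take disjoint vertex classes $A$ and $B$ of size $s$, and $C_1, \ldots, C_{k-1}$
  of size $r$. Call a $(k-1)$-set a \emph{transversal} if it has one vertex in each
  $C_i$. Fix disjoint families $F_1, \ldots, F_L$ of $t$ transversals each.

  Alice inserts $U \cup \{a\}$ for all $a \in A$ and $U \in \bigcup_{j \in I} F_j$.
  Bob inserts $U \cup \{b\}$ for all $b \in B$ and $U \in \bigcup_{j \in J} F_j$.
  He also inserts every $k$-set that meets $A$, $B$ and $k-2$ of the classes $C_i$.
  Alice has at most $sr^{k-1} \le M$ edges, and Bob has at most
  $sr^{k-1} + (k-1)s^2r^{k-2} \le kM$. Using disjoint edges on new vertices, they
  pad their shares to exactly $sr^{k-1}$ and $m - sr^{k-1}$ edges.

  Any two vertices of a simplex lie in a common edge, so a simplex has one vertex
  in each of the $k+1$ classes. A set $U \cup \{a,b\}$ of this form is a simplex
  exactly when $U \in F_j$ for some $j \in I \cap J$. Thus
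  $T_k(H) = s^2 t\, |I \cap J|$, and $s^2 t \ge T$. The players can therefore solve
  disjointness by exchanging the memory of the algorithm $O(1)$ times, so it must
  have $\Omega(L)$ bits.
\end{proof}

\section{Concluding Remarks}

The two multi-pass bounds of Chakrabarti and Haris follow from two short
calculations, the product~\eqref{eq:amgm} and the expansion of~\eqref{eq:weight}.
Neither calculation depends on how the simplices of $H$ overlap. Together with
Theorem~\ref{thm:lb}, they show that for constant $\eps$ and $\delta$ the
constant-pass space complexity of simplex counting is
$\min\{m/\sqrt{T},\, m^{1+1/k}/T\}$, up to a logarithmic factor. We do not know
whether two passes suffice for the second term.

\begin{thebibliography}{KHFH23}
\small

\bibitem[BC17]{BC17}
S.~K. Bera and A.~Chakrabarti.
Towards tighter space bounds for counting triangles and other substructures in
graph streams. In \emph{Proc.\ STACS}, 2017.

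\bibitem[CH22]{CH22}
A.~Chakrabarti and T.~Haris.
Counting simplices in hypergraph streams. In \emph{Proc.\ ESA}, 2022.
References are to the full version, arXiv:2112.11016.

\bibitem[CJ17]{CJ17}
G.~Cormode and H.~Jowhari.
A second look at counting triangles in graph streams (corrected).
\emph{Theoretical Computer Science}, 683, 2017.

\bibitem[CN85]{CN85}
N.~Chiba and T.~Nishizeki.
Arboricity and subgraph listing algorithms.
\emph{SIAM Journal on Computing}, 14(1), 1985.

\bibitem[DLT23]{DLT23}
S.~Deng, S.~Lu, and Y.~Tao.
On join sampling and the hardness of combinatorial output-sensitive join
algorithms. In \emph{Proc.\ PODS}, 2023.

\bibitem[FGP20]{FGP20}
H.~Fichtenberger, M.~Gao, and P.~Peng.
Sampling arbitrary subgraphs exactly uniformly in sublinear time.
In \emph{Proc.\ ICALP}, 2020.

\bibitem[FP22]{FP22}
H.~Fichtenberger and P.~Peng.
Approximately counting subgraphs in data streams.
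In \emph{Proc.\ PODS}, 2022. arXiv:2203.14225.

\bibitem[Hoe48]{Hoe48}
W.~Hoeffding.
A class of statistics with asymptotically normal distribution.
\emph{Annals of Mathematical Statistics}, 19(3), 1948.

\bibitem[JK21]{JK21}
R.~Jayaram and J.~Kallaugher.
An optimal algorithm for triangle counting in the stream.
In \emph{Proc.\ APPROX/RANDOM}, 2021.

\bibitem[KHFH23]{KHFH23}
K.~Kim, J.~Ha, G.~Fletcher, and W.-S. Han.
Guaranteeing the $\tO(\mathrm{AGM}/\mathrm{OUT})$ runtime for uniform sampling and
size estimation over joins. In \emph{Proc.\ PODS}, 2023. arXiv:2304.00715.

\bibitem[KS92]{KS92}
B.~Kalyanasundaram and G.~Schnitger.
The probabilistic communication complexity of set intersection.
\emph{SIAM Journal on Discrete Mathematics}, 5(4), 1992.

\bibitem[KW18]{KW18}
J.~M. Klusowski and Y.~Wu.
Counting motifs with graph sampling. In \emph{Proc.\ COLT}, 2018. arXiv:1802.07773.

\bibitem[MVV16]{MVV16}
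A.~McGregor, S.~Vorotnikova, and H.~T. Vu.
Better algorithms for counting triangles in data streams.
In \emph{Proc.\ PODS}, 2016.

\bibitem[Raz92]{Raz92}
A.~A. Razborov.
On the distributional complexity of disjointness.
\emph{Theoretical Computer Science}, 106(2), 1992.

\bibitem[VG95]{VG95}
E.~Veach and L.~J. Guibas.
Optimally combining sampling techniques for Monte Carlo rendering.
In \emph{Proc.\ SIGGRAPH}, 1995.

\end{thebibliography}

\end{document}
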